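\documentclass[leqno,10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\textit{\roman*}),font=\rm,itemsep=0em}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathrm K}
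\newcommand{\E}{\mathrm E}
\newcommand{\W}{\mathrm W}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cu}{{\cup}}
\newcommand{\ca}{{\cap}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title[Bordered Floer algebras and extended Khovanov arc algebras]{Bordered Floer algebras as A$_\infty$ deformations of extended Khovanov arc algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended Khovanov arc algebras $\K_m^n$ and the bordered Heegaard Floer algebras of a branched double cover of the disc both support invariants of tangles. Auroux, Grigsby and Wehrli showed that for $m=1$ the braid invariants of the first theory are the associated graded of those of the second, and they conjectured the same for all $m$.

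We prove this conjecture and extend it to all tangles. We also show that the bordered Floer algebra is derived equivalent to an A$_\infty$ deformation of $\K_m^n$, which is nontrivial whenever $m,n\geq1$ and $m+n\geq3$.

The main step is an explicit finite-dimensional DG model for the derived endomorphism algebra of the standard $\K_m^n$-modules. It is valid over $\mathbb C$ as well, where it describes the extensions of parabolic Verma modules together with all their higher products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The extended Khovanov arc algebras $\K_m^n$ of Stroppel \cite{Str09} and Chen and Khovanov \cite{CK} are finite-dimensional graded algebras attached to $N=m+n$ points in a disc. Every tangle gives a complex of bimodules over them, and for a link this complex computes Khovanov homology. Over $\mathbb C$ their modules form a block of parabolic category $\mathcal O$. Mak and Smith \cite{MS} identified their derived category with a Fukaya--Seidel category of the complement of a divisor in a Hilbert scheme of $m$ points on a surface.

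Stroppel \cite{Str10} conjectured that $\K_m^n$ is intrinsically formal. Barmeier and Wang \cite{BW} disproved this for $m,n\geq2$ by constructing an A$_\infty$ deformation, and they raised the question of what deformations of $\K_m^n$ mean geometrically. The question matters for link homology, because deforming the algebras together with their tangle bimodules produces a spectral sequence starting at Khovanov homology. The basic Floer-theoretic example of such a spectral sequence is that of Ozsv\'ath and Szab\'o \cite{OS}, which converges to the Heegaard Floer homology of the branched double cover. One would like to know whether Heegaard Floer theory itself is a deformation of $\K_m^n$.

Let $\Sigma_N$ be the double cover of the disc branched at $N$ points, and let $\cZ_N$ be the arc diagram formed by two intervals with $N$ points each, matched in order. Bordered Floer theory \cite{LOT18,Zar09} assigns to $\Sigma_N$ the strands algebras $\cA(\cZ_N,m)$ over $\F_2$, and to the branched double cover of a tangle a bimodule over these algebras. By Auroux \cite{Aur}, the algebra $\cA(\cZ_N,m)$ describes a partially wrapped Fukaya category of $\Sym^m(\Sigma_N)$. Auroux, Grigsby and Wehrli proved the case $m=1$ of the following statement, which we give in our notation, and conjectured the general case.

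\begin{conjecture}[{\cite[\S1]{AGW}}]\label{conjecture:agw}
The algebra $\cA(\cZ_N,m)$ and the bordered Floer bimodules of braids admit filtrations whose associated graded objects are, up to A$_\infty$ quasi-isomorphism, the derived endomorphism algebra of the standard $\K_m^n$-modules and the Chen--Khovanov bimodules transported to this algebra.
\end{conjecture}

For $m=1$ the derived endomorphism algebra is formal and can be written down directly. For $m,n\geq2$ it is not formal \cite{KS,MS}. Klamt and Stroppel \cite{KS} studied the case $\min(m,n)\leq2$. Eberhardt and Stroppel \cite{ES} constructed complexes, built from exterior and nil-Coxeter algebras, which compute the Ext groups for all $m,n$, and they announced a DG algebra structure on them as future work. On the Floer side, Cohen \cite{Coh} showed that the branched double covers of crossingless matchings give an A$_\infty$ deformation of Khovanov's original arc algebra. That result concerns a subcategory of the bordered category, whereas Conjecture \ref{conjecture:agw} concerns all of it.

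We prove the following.

\begin{theorem*}[Theorems \ref{theorem:model}, \ref{theorem:deformation} and \ref{theorem:tangles}]
Let $m,n\geq1$ and $N=m+n$.
\begin{enumerate}
\item\label{main1} Over any field containing $\sqrt{-1}$, the derived endomorphism algebra of the standard $\K_m^n$-modules is quasi-isomorphic to an explicit finite-dimensional DG algebra of dotted strand diagrams.
\item\label{main2} Over $\F_2$ this DG algebra is the associated graded of a filtration on $\cA(\cZ_N,m)$.
\item\label{main3} The algebra $\cA(\cZ_N,m)$ is derived equivalent to an A$_\infty$ deformation of $\K_m^n$, which is nontrivial if $N\geq3$.
\item\label{main4} For every tangle $T$, the bordered Floer bimodule of its branched double cover has a filtered model whose associated graded is the Chen--Khovanov bimodule of $T$. Up to shift and filtered quasi-isomorphism, this model is an invariant of $T$.
\end{enumerate}
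\end{theorem*}

Parts \ref{main1}, \ref{main2} and \ref{main4} settle Conjecture \ref{conjecture:agw}. Over $\mathbb C$, part \ref{main1} gives a directed DG model for the Fukaya--Seidel category of \cite{MS}. Part \ref{main3} exhibits the Fukaya category of $\Sym^m(\Sigma_N)$ as a deformation of $\K_m^n$. This deformation lives in characteristic $2$ and is filtered rather than graded, so it differs from the one in \cite{BW}, whose geometric meaning we do not determine.

The proof has three steps. In \S\ref{section:strands} we define a DG category $\cS_m^n$ depending on two parameters $t,u$ and equal to $\cA(\cZ_N,m)$ at $t=u=1$. We construct strict DG cup functors between these categories and prove the Temperley--Lieb relations for them.

In \S\ref{section:model} we set $t=u=0$. As in \cite{AS,MS}, iterated cup functors produce a generator, and here a second grading makes its endomorphism algebra formal. To identify this algebra we construct an action of the Hecke category and apply a theorem of Bowman, De Visscher, Hazi and Stroppel \cite{BDHS}. The relations of the Hecke category are deduced from adjunctions and dimension counts, in the spirit of Cautis \cite{Cau}.

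In \S\ref{section:conjecture} we restore the parameters and compare the cup functors with bordered Floer bimodules by means of one nice Heegaard diagram. The bimodules of crossings are then forced by the surgery triangle.

\section{Extended Khovanov arc algebras}\label{section:arc}

\subsection{Weights and standard modules}

Let $m,n\geq0$ and $N=m+n$. A \emph{weight} is a sequence of $m$ symbols $\vee$ and $n$ symbols $\wedge$. We identify it with the set $I\subset\{1,\dots,N\}$ of positions of the $\vee$'s and write $|I|$ for the sum of the elements of $I$. The \emph{highest weight} is $\top=\{n+1,\dots,N\}$.

\begin{notation}
Given $1\leq i<N$ and a weight $I$ for $(m-1,n-1)$, we write $I^-$ and $I^+$ for the weights obtained by inserting ${\vee}{\wedge}$ and ${\wedge}{\vee}$, respectively, in the positions $i,i+1$.
\end{notation}

The cups of a weight are found by repeatedly pairing off neighbouring symbols ${\vee}{\wedge}$. Put $d_{IJ}=q^k$ if $J$ arises from $I$ by exchanging the two ends of $k$ cups of $I$, and $d_{IJ}=0$ otherwise. Thus $d_{\top J}=\delta_{\top J}$ and
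\begin{equation}\label{eq:d}
d_{I^-J^-}=d_{IJ},\qquad d_{I^-J^+}=q\,d_{IJ},\qquad d_{I^-H}=0\ \text{ for all other }H.
\end{equation}
We use the following facts from \cite{BS1,BS2,CK}, which hold over any field $\Bbbk$.

\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The algebra $\K_m^n$ has primitive idempotents $e_I$ indexed by weights, and $e_I\K_m^ne_J$ has graded dimension $\sum_Hd_{IH}d_{JH}$. In particular its degree $1$ part has dimension at most one. The algebra is indecomposable and generated in degrees $0$ and $1$.
\item\label{K2} The standard module of weight $I$ is the quotient of the indecomposable projective of weight $I$ by the images of all maps from those of weight $J$ with $|J|>|I|$.
\item\label{K3} The Chen--Khovanov functor of a cup in positions $i,i+1$ is induction along an injective graded homomorphism $\K_{m-1}^{n-1}\to\K_m^n$ with $e_I\mapsto e_{I^-}$. The functor of a cap is adjoint to it on both sides, up to shift. The two crossings are given by mutually inverse two-term complexes of bimodules. One of them is the cone of a nonzero degree $1$ map from the cup--cap bimodule to the diagonal bimodule.
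\end{enumerate}

\subsection{Generators and relations}\label{subsection:hecke}

Let $m,n\geq1$ and $N\geq3$. The Hecke category $\mathcal H$ of the symmetric group $S_N$ \cite{EK,EW}, for the realisation spanned by the simple roots, is a graded monoidal category with generating objects $B_1,\dots,B_{N-1}$. Its morphisms are generated by $\eta_i\colon\id\to B_i$ and $\varepsilon_i\colon B_i\to\id$ of degree $1$, a multiplication $B_iB_i\to B_i$ and a comultiplication $B_i\to B_iB_i$ of degree $-1$, and four-valent and six-valent vertices of degree $0$.

We only need actions in which the six-valent vertices act by zero. Writing $b_i=\varepsilon_i\circ\eta_i$, the defining relations then reduce to the following (cf.\ \cite{Eli}).

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Each $B_i$ is a Frobenius object in which the composite $B_i\to B_iB_i\to B_i$ vanishes.
\item\label{H2} For $|i-j|=1$ we have
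\[
b_iB_i+B_ib_i=2\,\eta_i\circ\varepsilon_i,\qquad b_jB_i-B_ib_j-B_ib_i=-\eta_i\circ\varepsilon_i .
\]
\item\label{H3} For $|i-j|=1$ the composite $B_iB_jB_i\to B_iB_i\to B_i\to B_iB_i\to B_iB_jB_i$ is $-\id$.
\item\label{H4} For $|i-j|>1$ the four-valent vertices $c_{ij}\colon B_iB_j\to B_jB_i$ satisfy $c_{ji}=c_{ij}^{-1}$, and the Frobenius structure maps slide through them. They satisfy the braid relation for any three pairwise distant indices.
\end{enumerate}

The \emph{antispherical category} $\mathcal N$ is the graded additive Karoubi envelope of the quotient of $\mathcal H$ by the left tensor ideal generated by all $b_j$ and by the objects $B_j$ with $j\neq n$. Call $B_{i_r}\cdots B_{i_1}$ a \emph{reduced word for $I$} if $s_{i_r}\cdots s_{i_1}$ is a shortest word taking $\top$ to $I$. Any two reduced words for $I$ differ by commuting distant letters. A reduced word for $I$ has a unique indecomposable summand $N_I$ in $\mathcal N$ which does not occur, up to shift, in any shorter word.

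\begin{theorem}[{\cite{BDHS}}]\label{theorem:bdhs}
If $\Bbbk$ contains a square root of $-1$, there is an isomorphism of graded algebras $\bigoplus_{I,J}\Hom_{\mathcal N}(N_I,N_J)\simeq\K_m^n$ sending $\id_{N_I}$ to $e_I$.
\end{theorem}

\section{The strands picture}\label{section:strands}

In this section the base ring $R$ is either a field $\Bbbk$, in which case we put $t=u=0$, or the polynomial ring $\F_2[t,u]$. Everything is bigraded by a cohomological and an internal degree. Signs are governed by the first degree, and differentials have bidegree $(1,0)$. The parameters $t$ and $u$ have bidegrees $(-1,2)$ and $(-3,2)$.

\subsection{Dotted strand diagrams}

\begin{definition}
Let $\W_m$ be the $R$-algebra generated by $\xi_1,\dots,\xi_m$ of bidegree $(-1,2)$ and $s_1,\dots,s_{m-1}$ of bidegree $(-2,2)$, subject to the braid relations for the $s_a$ and
\[
\xi_a\xi_b=-\xi_b\xi_a\ \ (a\neq b),\qquad \xi_a^2=t\xi_a,\qquad s_a\xi_b=\xi_{s_a(b)}s_a,\qquad s_a^2=u(\xi_a-\xi_{a+1}).
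\]
Its differential is given by $\partial\xi_a=0$ and $\partial s_a=\xi_a-\xi_{a+1}+t$.
\end{definition}

The differential respects the relations because the elements $\kappa_{ab}=\xi_a-\xi_b+t$ satisfy $\kappa_{ba}=-\kappa_{ab}$, $\kappa_{ab}\xi_a=-\xi_b\kappa_{ab}$ and $\kappa_{ab}(\xi_a-\xi_b)=0$.

We draw a word in the generators as $m$ strands with crossings $s_a$ and dots $\xi_a$. Let $w$ be its permutation, and suppose that the strands starting in positions $a<b$ cross $k_{ab}$ times. Then the relations transform the word into
\begin{equation}\label{eq:value}
s_w\cdot\prod_{\text{dots}}\xi_a\cdot\prod_{a<b}(u\xi_a-u\xi_b)^{\lfloor k_{ab}/2\rfloor},
\end{equation}
where $s_w$ is a reduced word for $w$ and the dots have been moved, in order, to the start of their strands. Conversely, \eqref{eq:value} defines an associative product on the free module spanned by the $s_w\xi_{a_1}\cdots\xi_{a_k}$ with $a_1<\dots<a_k$. Hence these elements form a basis of $\W_m$.

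\begin{definition}\label{definition:S}
A \emph{diagram} from a weight $I$ to a weight $J$ consists of the graphs of $m$ nondecreasing piecewise linear functions $[0,1]\to[1,N]$ in general position, starting at $I$ and ending at $J$, with finitely many dots on the \emph{nonconstant} strands. Numbering the strands at each time from bottom to top, a diagram spells a word in $\W_m$. Let $\cS(I,J)\subset\W_m$ be the span of these words.
\end{definition}

\begin{lemma}\label{lemma:basis}
The $\cS(I,J)$ are the morphism complexes of a DG category $\cS=\cS_m^n$. A basis of $\cS(I,J)$ is given by the bijections $w\colon I\to J$ with $w(j)\geq j$ for all $j$, with at most one dot on each nonconstant strand. It is a subset of the basis of $\W_m$.
\end{lemma}

\begin{proof}
Diagrams can be concatenated. The differential smooths one crossing at a time and multiplies by $\pm\kappa_{ab}$ on the two resulting strands. These strands are nondecreasing. They are also nonconstant, since each contains a piece of the steeper of the two crossing strands. So $\partial$ preserves $\cS(I,J)$. Two strands which cross twice are both nonconstant, so the description of the basis follows from \eqref{eq:value}.
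\end{proof}

For example, if $m=1$ then $\cS(\{j\},\{k\})=R[\xi]/(\xi^2-t\xi)$ for $j<k$, and composition is multiplication. This is the family of algebras underlying \cite{AGW}.

\begin{proposition}\label{proposition:strands}
The specialisation of $\cS_m^n$ at $t=u=1$ is the strands algebra $\cA(\cZ_N,m)$.
\end{proposition}

\begin{proof}
Superimpose the two intervals of $\cZ_N$ and remember them as two colours. By definition \cite{Zar09}, the algebra $\cA(\cZ_N,m)$ then has a basis of bijections $w\colon I\to J$ with $w(j)\geq j$ whose nonconstant strands are coloured. A constant strand stands for the sum over both colours. The product is concatenation and vanishes if colours do not match. The differential smooths crossings of equal colour. In both operations, diagrams in which two strands of equal colour cross twice are set to zero.

Identify the colours with the idempotents $\xi$ and $1+\xi$. Then $\xi_a+\xi_b$ is the idempotent of unequal colours and $\kappa_{ab}$ that of equal colours. So these rules are precisely \eqref{eq:value} and the formula for $\partial$.
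\end{proof}

\subsection{Cup functors}

Write $L_I$ for the object of $\cS$ given by $I$, and $\cC_m^n$ for the homotopy category of twisted complexes over $\cS_m^n$. The shift $X\{a,b\}$ raises bidegrees by $(a,b)$. We put
\[
X\sh b=X\{0,b\},\qquad\Delta_I=L_I\{|I|,-|I|\}.
\]

By a functor we mean one given by a DG bimodule which is free of finite rank over $R$. Natural transformations are morphisms in the derived category of bimodules. We have $\cS(I,I)=R$, and $\cS(I,J)=0$ if $J\neq I$ and $|J|\leq|I|$, so bar resolutions are finite. Hence functors have composites, cones and adjoints on both sides, and these operations commute with specialising $t$ and $u$. A natural transformation is invertible if it is so on each $L_I$. By the graded Nakayama lemma it suffices to check this modulo $(t,u)$.

Fix $1\leq i<N$ and write $\cS'=\cS_{m-1}^{n-1}$. For a diagram $f$ from $I$ to $J$ in $\cS'$, let $\iota(f)\in\W_m$ be obtained by adding a constant strand at height $i-\frac12$. Every other strand crosses the new one at most once. So \eqref{eq:value} shows that $\iota$ is well defined on $\cS'(I,J)$ and multiplicative. The element $\iota(f)$ belongs to both $\cS(I^-,J^-)$ and $\cS(I^+,J^+)$.

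The map $\iota$ is not a chain map. The error $h(f)=\partial\iota(f)-\iota(\partial f)$ is the sum of the smoothings of the crossings with the new strand. In each summand the strands starting and ending at height $i-\frac12$ are nonconstant, whence
\[
h(f)\in\cS(I^+,J^-).
\]

Let $C_I$ be the twisted complex $L_{I^-}\to L_{I^+}\{1,0\}$ with differential $1\in\W_m$. Let $U$ be the complex $R\to R\{1,0\}$ with differential $1$, and let $\theta\in\End(U)$ be its contracting homotopy, so that $d\theta=1$ and $\theta^2=0$. Then $\Hom(C_I,C_J)$ is a subcomplex of $\End(U)\otimes\W_m$ which contains $\iota(f)$ and $\theta h(f)$.

\begin{lemma}\label{lemma:cup}
The assignments $\cu_iL_I=C_I\{e_I,-e_I\}$, where $e_I=|I^-|-|I|$, and
\[
\cu_i(f)=\iota(f)-\theta h(f)
\]
define a DG functor from $\cS'$ to twisted complexes over $\cS$. There are triangles
\begin{equation}\label{eq:triangle}
\Delta_{I^+}\sh1\to\cu_i\Delta_I\to\Delta_{I^-}.
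\end{equation}
\end{lemma}

\begin{proof}
Since $\partial h=-h\partial$, we have $d(\cu_if)=\partial\iota(f)-h(f)+\theta\partial h(f)=\cu_i(\partial f)$. Multiplicativity follows from $h(fg)=h(f)\iota(g)+(-1)^{|f|}\iota(f)h(g)$ and $\theta^2=0$. If $k$ strands of $f$ cross the new strand, then $\iota$ raises the bidegree of $f$ by $k(-2,2)$, while $e_J-e_I=2k$. So $\cu_i$ preserves bidegrees. The triangle restates the definition of $C_I$.
\end{proof}

Let $x\in\End(\cu_i\Delta_I)$ be the morphism $L_{I^-}\to L_{I^+}$ given by a dotted strand from $i$ to $i+1$. It has bidegree $(0,2)$, and $1,x$ is a basis of the cohomology of $\End(\cu_i\Delta_I)$.

\begin{lemma}\label{lemma:adjoints}
The adjoints of $\cu_i$ satisfy
\[
\cu_i^L\Delta_{I^-}\simeq\Delta_I\sh{-2},\quad\cu_i^L\Delta_{I^+}\simeq\Delta_I\sh{-1},\quad
\cu_i^R\Delta_{I^-}\simeq\Delta_I,\quad\cu_i^R\Delta_{I^+}\simeq\Delta_I\sh1,
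\]
and they annihilate all other $\Delta_J$. For $J=I^\pm$, the counit $\cu_i\Delta_I\to\Delta_J$ followed by the unit $\Delta_J\to\cu_i\Delta_I$ is $\pm x$.
\end{lemma}

\begin{proof}
Up to shift, $\Hom(L_J,\cu_iL_H)$ is the cone of the inclusion $\cS(J,H^-)\subset\cS(J,H^+)$. As a bimodule it is therefore quasi-isomorphic to
\begin{equation}\label{eq:Q}
Q(J,H)=\cS(J,H^+)/\cS(J,H^-),
\end{equation}
on which $\cS'$ acts through $\iota$. A basis of $Q(J,H)$ consists of the basis diagrams in which the strand ending at $i+1$ is either (a) constant, or (b) dotted and starts at $i$.

If $J$ contains neither $i$ nor $i+1$, then $Q(J,H)=0$. If $J=I^\pm$, then $Q(J,-)$ is freely generated over $\cS'$ by a single cycle. This cycle is the identity of $L_{I^+}$ for $J=I^+$, and the dotted strand $L_{I^-}\to L_{I^+}$ for $J=I^-$.

If $J$ contains both $i$ and $i+1$, the diagrams of type (b) span a subcomplex. The component of $\partial$ from type (a) to type (b) smooths the crossing of the constant strand with the strand starting at $i$. Up to signs it is a bijection of bases, so $Q(J,H)$ is acyclic.

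This determines $\cu_i^L$ and the units. Reading diagrams from the other end determines $\cu_i^R$ in the same way. The counit is the identity of $L_{I^-}$ for $J=I^-$ and the dotted strand for $J=I^+$. The shifts are the degrees of these four maps.
\end{proof}

\subsection{Temperley--Lieb relations}

Put $\ca_i=\cu_i^R\sh{-1}$.

\begin{proposition}\label{proposition:TL}
The following isomorphisms of functors hold over $R$.
\begin{enumerate}
\item\label{TL1} $\ca_i\cu_i\simeq\id\sh{-1}\oplus\id\sh1$ and $\ca_i\simeq\cu_i^L\sh1$.
\item\label{TL2} $\ca_{i\pm1}\cu_i\simeq\id$.
\item\label{TL3} $\cu_{j+2}\cu_i\simeq\cu_i\cu_j$ for $j\geq i$, and the mates of this isomorphism are isomorphisms. Thus cups and caps in disjoint positions commute.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{TL1} Put $\xi^J=\xi_a$ if $i$ is the $a$th element of $J$, and $\xi^J=0$ if $i\notin J$. For $f\in\cS(J,H)$ let $D(f)=\xi^Hf-(-1)^{|f|}f\xi^J$. If $f$ has a constant strand at $i$, the two terms cancel. Otherwise they put dots on nonconstant strands. So $D$ is a closed derivation of $\cS$. As a Hochschild cocycle it defines a natural transformation $\id\to\id$ of bidegree $(0,2)$, whose value on a twisted complex is $D$ applied to its differential. On $\cu_i\Delta_I$ this value is $\pm x$.

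The unit and its composite with this transformation give a map $\id\oplus\id\sh2\to\cu_i^R\cu_i$. By \eqref{eq:triangle} and Lemma \ref{lemma:adjoints} we have $\cu_i^R\cu_i\Delta_I\simeq\Delta_I\oplus\Delta_I\sh2$. The map is invertible on $\Delta_I$ because $1,x$ is a basis of the cohomology of $\End(\cu_i\Delta_I)$. Projecting to the second summand gives $\cu_i^R\to\cu_i^R\cu_i\cu_i^L\to\cu_i^L\sh2$. By the last assertion of Lemma \ref{lemma:adjoints} this is invertible on each $\Delta_J$.

\ref{TL2} The complex $\Hom(\cu_{i+1}L_I,\cu_iL_J)$ is the total complex of a square of inclusions of subcomplexes of $\W_m$. In the largest of them, say $A$, the inserted point is at $i+1$ in both source and target. Moving it to $i+2$ in the source gives $A_1$, and moving it to $i$ in the target gives $A_2$. By Lemma \ref{lemma:basis} the fourth corner is $A_1\cap A_2$. So as a bimodule the total complex is quasi-isomorphic to a shift of $\bar A=A/(A_1+A_2)$. A basis of $\bar A$ consists of diagrams of two kinds: those with a constant strand at $i+1$, and those with dotted strands from $i$ to $i+1$ and from $i+1$ to $i+2$.

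Define an injection $\phi\colon\cS'(I,J)\to\bar A$ by inserting a constant strand at $i+1$, where the old point $i$ becomes $i$ in the source and $i+2$ in the target. By \eqref{eq:value} it is a bimodule map. Smoothing a crossing with the new strand gives zero in $\bar A$. This is clear unless the other strand runs from $i$ to $i+2$. Such a strand comes from a constant one and is undotted, so the two smoothed strands carry at most one dot between them. Hence $\phi$ is a chain map.

The cokernel of $\phi$ is spanned by the diagrams of the first kind with a dotted strand from $i$ to $i+2$, together with the diagrams of the second kind. The latter span a subcomplex, and smoothing matches the former bijectively with the latter. So the cokernel is acyclic and $\ca_{i+1}\cu_i$ is a shift of the identity. Lemma \ref{lemma:adjoints} shows that the shift is zero. The other isomorphism follows by taking adjoints.

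\ref{TL3} Let $\iota,h,\theta$ and $\iota',h',\theta'$ belong to the two cups. Inserting one constant strand commutes with inserting the other and with smoothing a crossing on the other. So $\iota'$ commutes with $\iota$ and $h$, and $\iota$ commutes with $h'$. Applying $[\partial,-]$ to $\iota'h=h\iota'$ gives $h'h=-hh'$. Thus $\iota-\theta h$ and $\iota'-\theta'h'$ commute, which is the required isomorphism.

Consider a mate $\cu^L\cu'\to\cu'\cu^L$ on an object $L_J$. If $\cu^LL_J=0$, both sides vanish. Otherwise $h'$ annihilates the unit found in Lemma \ref{lemma:adjoints}. So $\cu'$ takes this unit to the diagonal map whose entries are the units of the two terms of $\cu'L_J$, and the mate is invertible by the five lemma. The remaining mates are adjoint to these.
\end{proof}

\section{A DG model for the extensions of standard modules}\label{section:model}

Throughout this section $R=\Bbbk$ is a field containing $\sqrt{-1}$, and $t=u=0$.

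\begin{theorem}\label{theorem:model}
There is a quasi-equivalence between twisted complexes over $\cS_m^n$ and bounded complexes of finitely generated graded projective $\K_m^n$-modules which takes $\Delta_I$ to a resolution of the standard module of weight $I$. In particular, the DG algebra $\End(\bigoplus_I\Delta_I)$ of dotted strand diagrams is quasi-isomorphic to the derived endomorphism algebra of the standard modules.
\end{theorem}

The statement is stable under field extensions, so in characteristic $2$ we assume that $\Bbbk=\F_2$.

\subsection{Projective objects}

Put $P_\top=\Delta_\top$. Every other weight is of the form $I^-$ for some $i$. We choose one such $i$ and define recursively $P_{I^-}=\cu_iP_I$. A \emph{flag} of an object is a presentation as an iterated extension of objects $\Delta_J\sh k$. Let $\cP_m^n\subset\cC_m^n$ consist of the objects $P$ which have a flag and for which every $\Hom(P,\Delta_J)$ has cohomology only in cohomological degree $0$. Let $\E$ be the cohomology algebra of $\End(\bigoplus_IP_I)$.

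\begin{proposition}\label{proposition:tilting}
The algebra $\E$ lies in cohomological degree $0$ and has the same graded Cartan matrix as $\K_m^n$. Twisted complexes over $\cS_m^n$ are quasi-equivalent to bounded complexes of finitely generated graded projective $\E$-modules. Under this equivalence $\cP_m^n$ corresponds to the projective modules, and $\Delta_I$ to the quotient of $P_I$ described in \ref{K2}. The functors $\cu_i$ and $\ca_i$ preserve the categories $\cP$.
\end{proposition}

\begin{proof}
By \eqref{eq:triangle} and Lemma \ref{lemma:adjoints}, the functors $\cu_i$ and $\ca_i$ take objects with flags to objects with flags. Being biadjoint, they preserve the categories $\cP$. Since $\cS(\top,J)=0$ for $J\neq\top$, we have $\Delta_\top\in\cP_m^n$, and hence $P_I\in\cP_m^n$ for all $I$.

Comparing the same formulae with \eqref{eq:d} shows by induction on $N$ that $d_{IJ}$ is both the graded multiplicity of $\Delta_J$ in a flag of $P_I$ and the graded dimension of $\Hom(P_I,\Delta_J)$. This gives the first assertion. The matrix $(d_{IJ})$ is unitriangular, so the $P_I$ generate. A DG algebra with cohomology in degree $0$ is formal, which gives the quasi-equivalence.

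Objects with flags correspond to modules. An object $P$ of $\cP_m^n$ is a module of finite projective dimension with $\Ext^{>0}(P,\E)=0$, hence projective. Finally, the kernel of $P_I\to\Delta_I$ is filtered by shifts of $\Delta_J$ with $|J|>|I|$, and $\Hom(P_J,\Delta_I)=0$ for such $J$.
\end{proof}

It remains to show that $\E\simeq\K_m^n$, compatibly with the idempotents. This is trivial if $m=0$ or $n=0$. For $m=n=1$ the algebra $\E$ has dimension $5$ and one arrow in each direction, and one of their composites is $\pm x\neq0$, so $\E\simeq\K_1^1$. From now on let $m,n\geq1$ and $N\geq3$.

\subsection{An action of the Hecke category}

We restrict all functors to the additive categories $\cP$. The endomorphisms of the identity functor then form the centre of $\E$, which is zero in negative degrees and $\Bbbk$ in degree $0$.

Put $B_i=\cu_i\ca_i$. The two adjunctions have units and counits $(\rho_i,\varepsilon_i)$ and $(\eta_i,\tau_i)$, where
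\[
\rho_i\colon\id\to\ca_i\cu_i,\qquad\tau_i\colon\ca_i\cu_i\to\id
\]
have degree $-1$, and $\eta_i\colon\id\to B_i$ and $\varepsilon_i\colon B_i\to\id$ have degree $1$. Put $b_i=\varepsilon_i\circ\eta_i$. For an endomorphism $y$ of the functor $\cu_i$ or of an object $\cu_iX$, put $\tr_i(y)=\tau_i\circ\ca_iy\circ\rho_i$.

\begin{lemma}\label{lemma:normalise}
The pairs $(\eta_i,\tau_i)$ can be rescaled so that $\tr_i(b_j\cu_i)=-1$ whenever $|i-j|=1$.
\end{lemma}

\begin{proof}
The element $a_{ij}=\tr_i(b_j\cu_i)$ has degree $0$, so it is a scalar. Let $X=\cu_i\Delta_\top$ and $Y=\cu_j\Delta_\top$. By Proposition \ref{proposition:TL} \ref{TL2} we have $B_jX\simeq Y$, and both $\Hom(X,Y)$ and $\Hom(Y,X)$ are one-dimensional. Let $g\colon X\to Y$ and $f\colon Y\to X$ be given by $\eta_j$ and $\varepsilon_j$. Then $\tr_i(fg)=a_{ij}$, and the triangle identities give $\tr_j(gf)=1$. So $a_{ij}=\tr_i(fg)/\tr_j(gf)$ for all nonzero $f$ and $g$. By symmetry $a_{ij}a_{ji}=1$. Replacing $(\eta_i,\tau_i)$ by $(\lambda_i^{-1}\eta_i,\lambda_i\tau_i)$ multiplies $a_{ij}$ by $\lambda_i/\lambda_j$, and the lemma follows.
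\end{proof}

\begin{proposition}\label{proposition:action}
The functors $B_i$ extend to an action of $\mathcal H$ on $\cP_m^n$ in which the six-valent vertices act by zero.
\end{proposition}

\begin{proof}
\ref{H1} The maps $\eta_i$, $\varepsilon_i$, $\cu_i\tau_i\ca_i$ and $\cu_i\rho_i\ca_i$ form a Frobenius structure, as they do for any biadjoint pair. Moreover $\tau_i\rho_i=0$ for degree reasons.

\ref{H2} Drop the index $i$, and put $z=\ca b_j\cu$ and $c=\tau z^2\rho$. Since $\tau\rho=0$ and $\tau z\rho=-1$, the map $(\rho,z\rho)\colon\id\sh{-1}\oplus\id\sh1\to\ca\cu$ is split injective. By Proposition \ref{proposition:TL} \ref{TL1} it is invertible. Evaluating on its two components verifies
\[
\id_{\ca\cu}=-(\rho\tau z+z\rho\tau+\rho c\tau).
\]
Insert this identity in the middle of the composites
\[
\eta\circ\varepsilon=\varepsilon B\circ B\eta,\qquad b\cu=\varepsilon\cu\circ\eta\cu,\qquad\ca b=\ca\varepsilon\circ\ca\eta .
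\]
With $C=\cu c\ca$, the triangle identities give
\begin{equation}\label{eq:forcing}
\eta\circ\varepsilon=-(b_jB+Bb_j+C),\qquad bB=-(2b_jB+C),\qquad Bb=-(2Bb_j+C).
\end{equation}
Both relations in \ref{H2} follow. The second composite gives $b\cu=-(2b_j\cu+\cu c)$, so we also obtain $\tr(b\cu)=2$.

\ref{H3} The composite $B_i\to B_iB_jB_i\to B_i$ of the same maps in the other order is $\cu_i\tr_i(b_j\cu_i)\ca_i=-\id$. Since $B_iB_jB_i\simeq B_i$, both maps are invertible, and \ref{H3} follows.

\ref{H4} Let $i_1,\dots,i_r$ be pairwise distant and let $G$ be the composite of the corresponding $r$ cup functors. By Proposition \ref{proposition:TL} \ref{TL3} we have $B_{i_1}\cdots B_{i_r}\simeq GG^*$ in any order, where $G^*$ is the composite of the caps. If $G=0$, all relations involving these $r$ indices are trivial, so assume $G\neq0$.

By Proposition \ref{proposition:TL} \ref{TL1}, the space $\Hom(GG^*,\id)\simeq\End(G)\sh r$ starts in degree $r$, where it is one-dimensional. Now consider two words of total length $l$ in which together exactly these $r$ indices occur. Using adjunction and $B_iB_i\simeq B_i\sh{-1}\oplus B_i\sh1$, we find:
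\begin{equation}\label{eq:one}
\text{the maps of degree $2r-l$ between these words form a line.}
\end{equation}
Each relation in \ref{H4} is an equation in such a line.

The product of counits $\varepsilon_{i_1}\cdots\varepsilon_{i_r}$ is nonzero. Indeed, the $B_i$ are exact on modules, and by Lemma \ref{lemma:adjoints} this product is surjective on $\Delta_J$ if $J$ has ${\vee}{\wedge}$ in all $r$ places. The product of units is its mate, so it is nonzero as well.

Let $c_{ij}$ be the unique degree $0$ isomorphism with $(\varepsilon_j\varepsilon_i)\circ c_{ij}=\varepsilon_i\varepsilon_j$. Then $c_{ji}=c_{ij}^{-1}$. The sliding relations for counits hold by \eqref{eq:one}, since both sides give the same nonzero map after applying a counit to the output. Applying counits to all outputs then proves the sliding relations for comultiplications and the braid relation.

Again by \eqref{eq:one}, we have $c_{ij}\circ\eta_iB_j=\lambda\,B_j\eta_i$ for a scalar $\lambda\neq0$. We claim that $\lambda=1$. This is clear over $\F_2$, so assume $2\neq0$ in $\Bbbk$. Composing with $B_j\varepsilon_i$ gives $b_iB_j=\lambda B_jb_i$, and composing further with $\varepsilon_j$ gives $(1-\lambda)\,b_i\circ\varepsilon_j=0$. By adjunction $(1-\lambda)\,b_i\cu_j=0$. A nonzero object $GX$ lies in the images of both $\cu_i$ and $\cu_j$, and $b_i$ is nonzero on it because $\tr_i(b_i\cu_i)=2$. Hence $\lambda=1$.

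Thus $c_{ij}\circ(\eta_i\eta_j)=\eta_j\eta_i$. The sliding relations for units and multiplications now follow from \eqref{eq:one} by applying units to all inputs.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:model}}

We have $B_j\Delta_\top=0$ for $j\neq n$ and $\End(\Delta_\top)=\Bbbk$. So evaluation at $\Delta_\top$ gives a functor $\Psi\colon\mathcal N\to\cP_m^n$. The next proof is a light leaves argument of the kind used in \cite{RW}. We omit grading shifts in it.

\begin{lemma}\label{lemma:full}
The functor $\Psi$ is full.
\end{lemma}

\begin{proof}
By \eqref{eq:triangle} and Lemma \ref{lemma:adjoints} there are exact sequences of modules
\begin{equation}\label{eq:ses}
0\to\Delta_{I^+}\xrightarrow{\ \eta_i\ }B_i\Delta_{I^+}\xrightarrow{\ p\ }\Delta_{I^-}\to0 .
\end{equation}
Let $X_J$ be a reduced word for $J$ applied to $\Delta_\top$. Define surjections $\pi_J\colon X_J\to\Delta_J$ recursively by $\pi_\top=\id$ and $\pi_{I^-}=p\circ B_i\pi_{I^+}$. By adjunction $\Hom(X_J,\Delta_J)$ is one-dimensional. So $\pi_J$ is independent of the reduced word, up to scalars and the isomorphisms $c_{ij}$.

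Let $X$ be any word applied to $\Delta_\top$. We claim that every map $X\to\Delta_J$ has the form $\pi_Jf$ with $f$ in the image of $\Psi$. For $J=\top$ this proves the lemma, since the $B_i$ are self-adjoint in $\mathcal H$.

The claim is trivial for $X=\Delta_\top$. Suppose it holds for $X$. By adjunction it holds for $B_iX$ if every $g\colon X\to B_i\Delta_J$ has the form $B_i\pi_J\circ f$ with $f$ in the image of $\Psi$. We may assume that $J=I^\pm$, since $B_i\Delta_J=0$ otherwise.

Let $J=I^+$. By hypothesis $pg=\pi_{I^-}f_1$. By \eqref{eq:ses} and the hypothesis again, $g-B_i\pi_J\circ f_1=\eta_i\pi_Jf_2$. So $f=f_1+\eta_if_2$ works.

Let $J=I^-$ and let $\delta\colon B_i\to B_iB_i$ be the comultiplication. The map $B_ip\circ\delta\colon B_i\Delta_{I^+}\to B_i\Delta_{I^-}$ is $\cu_i$ applied to the adjoint of $p$. This adjoint is a nonzero endomorphism of $\Delta_I$, so $B_ip\circ\delta$ is invertible. By the previous case we may write $g=B_ip\circ\delta\circ B_i\pi_{I^+}\circ f'$, and this equals $B_i\pi_J\circ\delta f'$.
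\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:model}]
A flag of $X_I$ contains $\Delta_I$ once, without shift, and otherwise only weights $J$ with $|J|>|I|$. Shorter words do not produce $\Delta_I$, so it occurs in the summand $\Psi(N_I)$. By Lemma \ref{lemma:full} this summand is indecomposable, whence $\Psi(N_I)\simeq P_I$. Theorem \ref{theorem:bdhs} and Lemma \ref{lemma:full} now give a surjection $\K_m^n\to\E$ preserving the idempotents. By Proposition \ref{proposition:tilting} the dimensions agree, and the theorem follows.
\end{proof}

\begin{corollary}\label{corollary:CK}
Over $\F_2$, the equivalences of Theorem \ref{theorem:model} take $\cu_i$, $\ca_i$ and $\Cone(\varepsilon_i)$ to the Chen--Khovanov bimodules of a cup, a cap and a crossing, up to shift.
\end{corollary}

\begin{proof}
Comparing flags gives $\cu_iP_I\simeq P_{I^-}$ for all $i$ and $I$. The functor $\cu_i$ is faithful by Proposition \ref{proposition:TL} \ref{TL1}. So it is induction along an injective graded homomorphism with $e_I\mapsto e_{I^-}$. By \ref{K1} there is at most one such homomorphism over $\F_2$, so it is the one in \ref{K3}. The caps agree by adjunction. The crossings agree since, by \eqref{eq:one}, the map $\varepsilon_i$ is the only nonzero map $B_i\to\id$ of degree $1$. (For $N=2$ this case of \eqref{eq:one} has the same proof.)
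\end{proof}

\section{\texorpdfstring{A$_\infty$}{A-infinity} deformations and the Auroux--Grigsby--Wehrli conjecture}\label{section:conjecture}

From now on $R=\F_2[t,u]$. Let $M$ be a DG algebra or bimodule which is free of finite rank over $R$. We write $M_0$ and $M_1$ for its specialisations at $t=u=0$ and $t=u=1$. The latter is ungraded, but it is filtered by the internal degrees of a homogeneous basis of $M$. Since $t$ and $u$ have positive internal degree,
\begin{equation}\label{eq:gr}
\operatorname{gr}M_1=M_0 .
\end{equation}
For $M=\cS_m^n$ this is the filtration of $\cA(\cZ_N,m)$ by the total number of dots and crossings, where crossings between different colours are counted too.

\subsection{The deformation of \texorpdfstring{$\K_m^n$}{Kmn}}

\begin{theorem}\label{theorem:deformation}
There is an $R$-linear A$_\infty$ structure on $\K_m^n\otimes R$, derived equivalent to $\cS_m^n$, in which $\mu_1=0$ and $\mu_2$ is the product of $\K_m^n$. Its higher products have the form
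\[
\mu_k=\sum_{a+3b=k-2}t^au^b\mu_{a,b},
\]
where $\mu_{a,b}\colon(\K_m^n)^{\otimes k}\to\K_m^n$ has degree $-2(a+b)$.

Setting $t=u=1$ gives an A$_\infty$ deformation of $\K_m^n$ which is derived equivalent to $\cA(\cZ_N,m)$. If $m,n\geq1$ and $N\geq3$, no A$_\infty$ isomorphism fixing the idempotents takes it to the trivial deformation.
\end{theorem}

\begin{proof}
The cup functors are defined over $R$, so the objects $P_I$ and their flags are too. In particular the $P_I$ generate, both over $R$ and at $t=u=1$. Their DG endomorphism algebra is free of finite rank over $R$. Modulo $(t,u)$ it has cohomology $\K_m^n$ in cohomological degree $0$.

By the perturbation lemma it retracts onto $\K_m^n\otimes R$, and homotopy transfer gives operations $\mu_k$ of bidegree $(2-k,0)$. The perturbation series is finite because $t$ and $u$ have positive internal degree. The bidegrees of $t$ and $u$ force $\mu_1=0$ and the stated form of $\mu_2$ and $\mu_k$. The derived equivalence with $\cA(\cZ_N,m)$ follows from Proposition \ref{proposition:strands}.

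Suppose that the deformation at $t=u=1$ were trivial. Then the categories of ungraded twisted complexes over $\cS_0$ and $\cS_1$ would be equivalent by a functor matching the $P_I$. In both categories $L_I$ is the projection of $P_I$ to the right orthogonal of the $P_J$ with $|J|>|I|$. So the cohomology categories of $\cS_0$ and $\cS_1$ would be isomorphic by a functor fixing the objects.

Choose weights $I_1,I_2,I_3$ which agree outside the first three positions. In these positions let them be $\{1\},\{2\},\{3\}$ if $n\geq2$, and $\{1,2\},\{1,3\},\{2,3\}$ otherwise. Put $V=\F_2[\xi]/(\xi^2-t\xi)$. Then $\cS(I_1,I_2)=\cS(I_2,I_3)=V$. In cohomology the composition is the multiplication $V\otimes V\to V$ in the first case, and the projection $V\otimes V\to(V\otimes V)/(\kappa_{12})$ in the second. In either case, count the nonzero $f\in\cS(I_1,I_2)$ such that $gf=0$ for some nonzero $g\in\cS(I_2,I_3)$. There is one for $t=0$ and there are two for $t=1$, a contradiction.
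\end{proof}

\subsection{Bimodules of tangles}

Let $T_i=\Cone(\cu_i\cu_i^R\to\id)$. Its left adjoint $T_i'$ is, up to shift, the cone of $\id\to\cu_i\cu_i^L$. Write a tangle $T$ as a word in cups, caps and crossings, and let $M(T)$ be the corresponding composite of the functors $\cu_i$, $\ca_i$, $T_i$ and $T_i'$. Here and below we treat all values of $m$ together.

\begin{proposition}\label{proposition:invariance}
Up to shift and quasi-isomorphism over $R$, the bimodule $M(T)$ depends only on the isotopy class of $T$.
\end{proposition}

\begin{proof}
We check the usual relations between the generating tangles, ignoring shifts. Those without crossings are in Proposition \ref{proposition:TL}. The adjunction maps between $T_i$ and $T_i'$ are invertible modulo $(t,u)$ by Corollary \ref{corollary:CK} and \ref{K3}, so $T_i'\simeq T_i^{-1}$.

Proposition \ref{proposition:TL} \ref{TL1} gives $T_i\cu_i\simeq\cu_i$, which is the first Reidemeister move. Part \ref{TL3} shows that crossings commute with cups in disjoint positions. By part \ref{TL2}, for $|i-j|=1$ both $T_i\cu_j$ and $T_j'\cu_i$ are cones of maps $\cu_i\to\cu_j$ adjoint to isomorphisms $\id\to\cu_i^R\cu_j$. These two maps differ by an automorphism of $\cu_i$, so $T_i\cu_j\simeq T_j'\cu_i$. This slides a crossing around a cup. The relations for caps follow by taking adjoints.

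Finally, suppose $\Phi\cu_i\simeq\cu_j\Phi'$ for equivalences $\Phi,\Phi'$. Then $\Phi T_i\simeq T_j\Phi$, since $\Phi$ matches the two counits. Taking $\Phi=T_iT_{i+1}$ and $j=i+1$ gives the third Reidemeister move. Taking for $\Phi$ a distant crossing and $j=i$ shows that distant crossings commute.
\end{proof}

\subsection{Comparison with bordered Floer bimodules}

For a tangle $T$ in $D^2\times[0,1]$, let $Y(T)$ be the branched double cover. Its sutures are the preimage of two vertical segments in $\partial D^2\times[0,1]$, and its two ends are parametrised by arc diagrams $\cZ_N$. The two colours label the two lifts of one of the strips between these segments.

Zarev's invariant $\widehat{BSDA}$ \cite{Zar09} gives an A$_\infty$ bimodule $F(T)=\cA\boxtimes\widehat{BSDA}(Y(T))$. Composition of tangles corresponds to the derived tensor product, and the trivial tangle to the diagonal bimodule. As in \cite{OS} there is a choice of orientation of $Y(T)$, or equivalently of $T$ versus its mirror image. We fix it in the proof of Theorem \ref{theorem:tangles}.

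\begin{lemma}\label{lemma:floercup}
The bimodules $F$ of a cup and a cap are quasi-isomorphic to the specialisations of $\cu_i$ and $\cu_i^R$ at $t=u=1$.
\end{lemma}

\begin{proof}
View $\Sigma_N$ as the double cover of the square $[0,N+1]^2$ branched at the points $p_j=(j,j)$. Let $\alpha_j$ be the preimage of the vertical segment from $p_j$ to the bottom edge. Let $\beta_j$ be the preimage of the horizontal segment from $p_j$ to the right edge. The bordered boundary lies over the interiors of these two edges, and domains must avoid the rest of the boundary. The triangle below the diagonal has two lifts, one for each colour.

This is the Auroux--Zarev diagram of $\cZ_N$, which represents a product manifold with twisted sutures \cite{Aur,Zar10,LOT11}. A point of $\beta_j\cap\alpha_k$ corresponds to a strand from $j$ to $k$, coloured if $j<k$. The diagram is nice. So its bimodule has a differential counting empty rectangles, actions counting empty half-strips, and no higher operations. By the cited works this bimodule is $\cA(\cZ_N,m)$ itself.

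Now delete $\alpha_i$ and $\alpha_{i+1}$, and add as an $\alpha$-circle the preimage $\gamma$ of the segment from $p_i$ to $p_{i+1}$. This attaches a $2$-handle along $\gamma$, that is, it glues on the branched double cover of the cup. By the pairing theorem the bimodule of the new diagram is $F$ of the cup. The new diagram is again nice, and we identify its bimodule with $Q$ from \eqref{eq:Q}.

The circle $\gamma$ meets the $\beta$-arcs only in $p_{i+1}$ and $p_i$. Generators containing these points correspond to the diagrams of types (a) and (b), respectively. For type (b) note that the two colours of a strand from $i$ to $i+1$ agree in $Q$, since their sum is undotted.

The rectangles and half-strips with no side on $\gamma$ are those of the original diagram with no side on $\alpha_i$ or $\alpha_{i+1}$. None of them contains $p_i$, $p_{i+1}$ or a lift of $(i+1,i)$ in its interior. They therefore give exactly those terms of the differential and the actions on $Q$ which leave the strand ending at $i+1$ unchanged.

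A domain with a side on $\gamma$ lies between $\beta_i$ and $\beta_{i+1}$ in either colour, and it moves $p_{i+1}$ to $p_i$. The rectangles of this kind give the component of $\partial$ from type (a) to type (b). The half-strips give precomposition of the constant strand with a strand from $i$ to $i+1$. Any other change of the strand ending at $i+1$ makes it start below $i$, and so gives zero in $Q$.

This proves the assertion for the cup. Exchanging the roles of $\alpha$ and $\beta$ gives the bimodule $\Hom(\cu_i-,-)$, which proves it for the cap.
\end{proof}

\begin{theorem}\label{theorem:tangles}
For every tangle $T$, the bimodule $M(T)_1$ is quasi-isomorphic to the bordered Floer bimodule $F(T)$. Its associated graded $M(T)_0$ corresponds under Theorem \ref{theorem:model} to the Chen--Khovanov bimodule of $T$, up to shift. The filtered bimodule $M(T)_1$ is an invariant of $T$ up to shift and filtered quasi-isomorphism. In particular, Conjecture \ref{conjecture:agw} holds.
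\end{theorem}

\begin{proof}
The assertions on $M(T)_0$ and on invariance follow from \eqref{eq:gr}, Corollary \ref{corollary:CK} and Proposition \ref{proposition:invariance}. For the first assertion we set $t=u=1$. By Lemma \ref{lemma:floercup} and the pairing theorem it remains to treat a crossing.

The branched double covers of a crossing and of its two resolutions are a triad of surgeries on the knot $\gamma\times\{\frac12\}\subset\Sigma_N\times[0,1]$. Remove a neighbourhood of this knot and of an arc joining it to a suture, and pair the result with the exact sequence of bordered solid tori \cite[\S11.2]{LOT18}. As in \cite{LOT14}, one of the two crossings $\sigma$ then satisfies
\[
F(\sigma)\simeq\Cone(\psi\colon\cu_i\cu_i^R\to\id)
\]
for some bimodule morphism $\psi$. Which crossing this is depends only on the orientation convention for $Y(T)$. We choose the convention for which it is the crossing of Corollary \ref{corollary:CK}.

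By adjunction, $\psi$ is the counit precomposed with $\cu_ig$ for an endomorphism $g$ of $\cu_i^R$. By Lemma \ref{lemma:adjoints} each $\cu_i^RL_J$ is either zero or some $L_I$, and $\End(L_I)=\F_2$. Suppose $g$ vanished on such an $L_I$. Then $F(\sigma)L_J\simeq L_J\oplus\cu_iL_I$ would be decomposable, which is impossible because $F(\sigma)$ is invertible. So $g$ is invertible and $F(\sigma)\simeq T_i$. Taking inverses gives $F(\sigma^{-1})\simeq T_i'$.
\end{proof}

\begin{remark}\label{remark:geometry}
The following interpretation of the parameters is neither used nor proved here. The space studied by Mak and Smith carries an involution whose fixed locus is the complement of the antidiagonal in $\Sym^m(\Sigma_N)$; compare \cite{SS}. As suggested in \cite{AGW} for $m=1$, the variable $t$ should be the equivariant parameter of this involution. The variable $u$ records double crossings of strands on different sheets, so it should count intersections with the antidiagonal. On the fixed locus, the $u$-direction would then be a partial compactification of the kind proposed in \cite{BW}.

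Algebraically, this direction is nontrivial for $m,n\geq3$. Choose weights $I$ and $J$ which restrict to $\{1,2,3\}$ and $\{4,5,6\}$ in the first six positions and agree elsewhere, so that $\cS(I,J)=\W_3$. At $(t,u)=(1,1)$ this algebra is acyclic. Indeed, the idempotent of a colouring with two equal neighbouring colours is a boundary, and every colouring is conjugate to such a one by closed crossings of unequal colour. At $(t,u)=(1,0)$ it is not acyclic, since the two alternating colourings survive in its quotient by all $s_a$ and $\partial s_a$.
\end{remark}

\end{document}
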